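\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{fact}{Fact}
\DeclareMathOperator{\skel}{skel}
\newcommand{\eps}{\varepsilon}
\newcommand{\sefe}{\textsc{Sefe}}
\newcommand{\syncp}{\textsc{Synchronized Planarity}}

\title{\Large Simultaneous Embedding in Near-Linear Time:\\
  Pipes, Walls, Sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  The problem \sefe{} asks whether two graphs $G_1$ and $G_2$ have
  planar drawings that agree on their common graph $G=G_1\cap G_2$.
  Fink, Pfretzschner, and Rutter recently gave the first
  polynomial-time algorithm.  It takes $O(n^3)$ time.

  We prove two results.  First, \syncp{} can be decided in
  $O(m\log\Delta)$ time for instances of size $m$ and maximum pipe
  degree $\Delta$.  The previous bound was $O(m\Delta)$.

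  Second, \sefe{} can be decided in $O(n\log n)$ time for any two
  graphs.  More precisely, the running time is $O(n\log k)$ if, at each
  pole of each P-node of $G_1$ and $G_2$, at most $k\ge2$ virtual edges
  contain a common edge incident to that pole.  In particular, it is
  linear if $G$ has bounded degree.
\end{abstract}

\section{Introduction}

Let $G_1$ and $G_2$ be graphs with $n$ vertices in total, with
\emph{common graph} $G=G_1\cap G_2$ and \emph{union graph}
$G^\cup=G_1\cup G_2$.  The problem \sefe{} (Simultaneous Embedding with
Fixed Edges) asks whether they have planar drawings in which $G$ is
drawn the same way.  We call such a pair of drawings a \sefe{}, too.
The analogous problem for three graphs is NP-complete~\cite{gjpss}, even
if any two of them have the same intersection~\cite{schaefer}.  The
survey~\cite{survey} covers the early work.

By a theorem of J\"unger and Schulz~\cite{js}, a \sefe{} exists if and
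only if $G_1$ and $G_2$ have planar embeddings that agree in two
respects.  They must order the common edges around each vertex in the
same way (\emph{edge orderings}), and they must put each component of
$G$ into the same face of every other component (\emph{relative
positions}).

If $G$ is connected, only the edge orderings matter.  Linear-time
algorithms are known for biconnected $G$~\cite{adfpr,hjl}.  Fulek and
T\'oth~\cite{ft} solved the connected case in polynomial time.
Bl\"asius, Fink, and Rutter~\cite{bfr} reduced it to the problem
\syncp{}, which they solved in quadratic time.  Fink and
Rutter~\cite{fr} refined this bound to $O(m\Delta)$, which is still
quadratic in the worst case.

For disconnected $G$, Bl\"asius and Rutter~\cite{br15} handled disjoint
cycles, and Schaefer~\cite{schaefer} handled components that are
biconnected or have maximum degree~3.  Bl\"asius, Karrer, and
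Rutter~\cite{bkr} gave an $O(n^3)$-time algorithm for connected graphs
with common P-node degree~3 whose simultaneous cutvertices have degree
at most~3 in $G$.  Very recently, Fink, Pfretzschner, and
Rutter~\cite{fpr} solved the general problem in $O(n^3)$ time by adding
partial constraints to \syncp{}.

\paragraph{Contribution \& Outline.}

We decide \sefe{} in $O(n\log k)\subseteq O(n\log n)$ time, where $k$ is
the common P-node degree (Theorem~\ref{thm:main}).  There is no
assumption on connectivity or cutvertices.  For the instances of two
graphs treated in~\cite{bkr}, the running time is linear.  To our
knowledge, no subquadratic bound was known even for connected $G$.

Section~\ref{sec:pre} reduces relative positions to $O(n)$ conditions on
the bridges of the blocks of $G$.  It builds on the union bridges, link
graphs, and common-face constraints of~\cite{bkr}.

Section~\ref{sec:sync} solves \syncp{} in $O(m\log\Delta)$ time by
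iterating a single operation, the \emph{derivative}.  It combines the
operations \texttt{PropagatePQ} and \texttt{EncapsulateAndJoin}
of~\cite{bfr} and applies them to all pipes at once.  The name comes
from a related operation on maps of graphs~\cite{minc,fulek}, a variant
of which recognizes weak embeddings in $O(n\log n)$ time~\cite{aft}.  We
show that the derivative can be computed without touching most edges of
a pipe that barely shrinks.  A smaller-half argument in the style of
Hopcroft~\cite{hopcroft} then bounds the time.

Section~\ref{sec:pos} carries the conditions of Section~\ref{sec:pre}
through the derivatives.  This plan is close to that of~\cite{fpr}.  In
particular, our walls play the role of their block representatives.
They also use that only one common block spreads over a P-node, that
edges detached from this block can be placed freely, and that the block
forces a fixed point in a closed chain of pipes.  Our encoding needs
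only one variable per edge of a pipe, and this variable is left alone as
long as the edge is.

\section{Preliminaries}

Auxiliary graphs may have parallel edges but no loops.  An
\emph{embedding} is a rotation system in which every component is
planar.  A \emph{parity constraint} has the form $y=y'$ or $y\ne y'$ for
Boolean variables $y,y'$.  Systems of parity constraints can be solved
in linear time.  We work on a word RAM and freely use bucket sort and
constant-time queries for lowest common ancestors~\cite{ht}.

\paragraph{Connectivity \& SPQR-trees.}

A \emph{split component} of a vertex pair $\{s,t\}$ in a graph $X$ is an
edge $st$, or a component of $X-\{s,t\}$ with its edges to $s$ and $t$.
Let $X$ be biconnected and embedded, and let $\{s,t\}$ have $q$ split
components.  If $q=1$, at most one face is incident to both $s$ and $t$.
Otherwise, these faces are exactly the $q$ faces between consecutive
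split components.

We use SPQR-trees~\cite{dt} without Q-nodes.  They can be computed in
linear time~\cite{gm}.  The skeleton $\skel(\nu)$ of a node $\nu$ is a
cycle (S-node), a simple triconnected graph (R-node), or consists of two
\emph{poles} with one edge for each of their $q\ge3$ split components
(P-node).  No two S-nodes are adjacent.  A skeleton edge $\eps$
represents its \emph{expansion} $\exp(\eps)$, which is a single edge if
$\eps$ is real.  The vertices of $\exp(\eps)$ other than the ends of
$\eps$ are \emph{inner}.  Embeddings of $X$ correspond bijectively to
choices of one embedding per skeleton.  The nodes of an arbitrary graph
are those of the SPQR-trees of its blocks.

Following~\cite{bkr}, the instance has \emph{common P-node degree} $k$
if, for each pole $v$ of each P-node of $G_1$ or $G_2$, at most $k$
expansions contain a common edge at $v$.  We always take $k\ge2$.

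\paragraph{Embedding Forests.}

The \emph{embedding forest} $F_v$ of a vertex $v$ has the edges at $v$
as leaves and one tree for each block containing $v$; compare the
embedding trees of~\cite{br16}.  We call its other vertices
\emph{forks}.  If the block has at most two edges at $v$, they are
attached to one \emph{dummy} fork.  Otherwise, take the subtree of the
SPQR-tree whose skeletons contain $v$, attach the real edges at $v$ as
leaves, and suppress the S-nodes.  This leaves a fork $(v,\nu)$ of
degree at least~3 for each P- or R-node $\nu$ containing $v$.  Its
edges, or \emph{branches}, correspond to the edges of $\skel(\nu)$ at
$v$.  All embedding forests together can be computed in linear time.

A cyclic order of the leaves \emph{fits} a forest if the forest has a
planar drawing in a disk with the leaves on the boundary in this order.
It then induces a rotation on every fork.  A rotation system is planar
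if and only if it is planar on each block and no two blocks alternate
around a vertex.  This gives the following standard description.

\begin{fact}\label{fact:forest}
  A rotation system is planar if and only if the rotation of every
  vertex $v$ fits $F_v$ and, for every P- or R-node $\nu$, the induced
  rotations of the forks $(v,\nu)$ form an embedding of $\skel(\nu)$.
\end{fact}

\paragraph{Synchronized Planarity.}

An instance of \syncp{}~\cite{bfr} consists of a graph, whose vertices
are \emph{rigid} or \emph{matched}, and of parity constraints.  A rigid
vertex has a reference rotation and a Boolean variable.  The matched
vertices are paired up into \emph{pipes}.  A pipe comes with a bijection
between the edges at its two ends.  The pairs of corresponding edges are
its \emph{elements}, and their number is its \emph{degree}.  A
\emph{solution} is an embedding together with a satisfying assignment
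such that the ends of each pipe have opposite rotations, and each rigid
vertex has its reference rotation if its variable is~0 and the reverse
otherwise.

The definition in~\cite{bfr} also allows unconstrained vertices.  We
match each of them to the center of a new star.  Vertices of degree at
most~2 are made rigid, so all pipes have degree at least~3.

\section{Preprocessing Algorithms}\label{sec:pre}

We assume that $G_1$ and $G_2$ are planar, connected, and have the same
vertex set.  The linear-time reduction achieving the last two
properties~\cite[Theorem~1]{br15} adds only edges that are cut edges of
$G_1$ and $G_2$.  The blocks of $G^\cup$ can be treated
separately~\cite[Lemma~1]{bkr}, and in each of them both graphs are
again connected.  So we also assume that $G^\cup$ is biconnected.
Neither step increases the common P-node degree.

\subsection{Bridges of Common Blocks}

A \emph{common block} is a block $B$ of $G$ that contains a cycle.  A
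\emph{bridge} of $B$ in a graph $X\supseteq G$ is an edge outside $B$
with both ends in $B$, or a component of $X-V(B)$ with its edges to $B$.
Its vertices in $B$ are its \emph{attachments}, and its edges at an
attachment are its \emph{legs} there.  We speak of \emph{$i$-bridges} if
$X=G_i$ and of \emph{union bridges} if $X=G^\cup$.  Every $i$-bridge is
part of a union bridge, and every union bridge has at least two
attachments.

Root each component of $G$ at a vertex.  Let $p(B)$ be the vertex of $B$
closest to the root, and let $B^\circ=B-p(B)$.  The graphs $B^\circ$ are
connected and pairwise disjoint.

\begin{lemma}\label{lem:bridges}
  In $O(n)$ total time one can list, for all common blocks $B$, the
  $i$-bridges and union bridges with at least two attachments, together
  with their attachments and their legs at $B^\circ$.
\end{lemma}
\begin{proof}
  Let $X\in\{G_1,G_2,G^\cup\}$.  We treat the common blocks with an even
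  number of blocks above them in one pass, and the others in a second
  pass.  Contract $B^\circ$ to a vertex $c_B$ for each $B$ of the pass,
  keeping parallel edges.  Loops are removed; each is an edge of its
  block or a bridge by itself.  The vertex $p(B)$ is not contracted in
  this pass.  Hence the other bridges with a leg at $B^\circ$ correspond
  to the split components of $\{c_B,p(B)\}$ that have an edge at $c_B$
  and are not edges of $B$.

  Each block at $c_B$ that avoids $p(B)$ gives one bridge, not attached
  to $p(B)$.  The remaining block at $c_B$ contains at least two
  parallel edges $c_Bp(B)$.  If it has further edges, it therefore has a
  P-node with poles $c_B$ and $p(B)$, whose skeleton edges outside $B$
  give the bridges attached to $p(B)$.  All this can be read off the
  embedding forest of $c_B$, whose definition does not need planarity.
\end{proof}

\subsection{Bridges with One Attachment}

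A \emph{configuration} is a rotation system of $G^\cup$ whose
restrictions to $G_1$ and $G_2$ are planar.  Any two embeddings with the
same edge orderings can be merged into a configuration.  In a
configuration, each $i$-bridge of $B$ lies in one face of $B$.  We call
the configuration \emph{admissible} if, for every common block $B$ and
every union bridge $\beta$ of $B$, some face $\alpha_B(\beta)$ is
incident to all attachments of $\beta$ and contains all $i$-bridges in
$\beta$ ($i=1,2$) that have at least two attachments.  Bridges with one
attachment may thus lie in wrong faces.  We show that they can all be
moved at once.

\begin{lemma}\label{lem:admissible}
  A \sefe{} exists if and only if there is an admissible configuration.
\end{lemma}
\begin{proof}
  In a \sefe{}, each union bridge of $B$ lies in one face of $B$.  So
  the condition is necessary.

  Conversely, take an admissible configuration and fix a vertex $v$.
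  Partition the edges at $v$ into \emph{groups}, as finely as possible
  such that edges in the same block of $G_1$ or of $G_2$ are in the same
  group.  The edges of a common block $B$ at $v$ lie in one group, which
  \emph{owns} $B$.  We write $\alpha_B(Y)=\alpha_B(\beta)$ for any edge
  or edge set $Y$ in the union bridge $\beta$.  This applies in
  particular to any other common block at $v$.  We need three
  observations about common blocks containing $v$.

  (a) \emph{If a group $K$ does not own $B$, it lies in one union bridge
  of $B$.  If it owns $B$, every $e\in K\setminus B$ lies in the face
  $\alpha_B(e)$.}  Indeed, two edges at $v$ in a block of $G_i$ not
  containing $B$ belong to the same $i$-bridge.  They thus share their
  union bridge and their face.  An edge $e\notin B$ in the block of
  $G_i$ containing $B$ belongs to an $i$-bridge with at least two
  attachments, so it lies in $\alpha_B(e)$.  Both claims follow along
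  chains of blocks.

  (b) \emph{If $B\ne B'$ and an edge $e$ at $v$ belongs to neither, then
  $\alpha_B(e)=\alpha_B(B')$ or $\alpha_{B'}(e)=\alpha_{B'}(B)$.}  To
  see this, take a shortest path in $G^\cup-v$ from the other end of $e$
  to $B\cup B'$.  If it ends in $B'$, then $e$ and $B'$ lie in the same
  union bridge of $B$.  The other case is symmetric.

  (c) \emph{For a group $K$ and an edge $e\notin K$ at $v$, some gap
  between consecutive edges of $K$ lies in $\alpha_B(e)$ for all $B$
  owned by $K$.}  On a small circle around $v$, let $Z_B$ be the closed
  arc outside $\alpha_B(e)$.  Let $K$ own $B$ and $B'$.  By (a) and (b),
  the edges of one of them, say $B'$, avoid the arc $Z_B$ of the other.
  So $Z_B$ is contained in $Z_{B'}$ or disjoint from it.  The maximal
  arcs are thus disjoint and do not cover the circle.

  We claim that the groups can be merged, keeping their cyclic orders
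  and without two of them alternating, such that each edge $e\notin B$
  lies in $\alpha_B(e)$ for every owned block $B$.  We prove this for
  any set of groups, some of which may have been reduced to a single
  edge that owns nothing.  We use induction on the number of groups
  owning a block.  If there is none, concatenate the groups.

  Otherwise, let $K$ own a block and let $e_K\in K$.  Put two other
  groups into the same class if $\alpha_B$ agrees on them for all $B$
  owned by $K$.  Merge each class with $\{e_K\}$ by induction, cut the
  result open by removing $e_K$, and insert it as a consecutive run into
  the gap of $K$ given by (c).  This creates no alternation and
  satisfies the blocks owned by $K$.  Let $B'$ be owned in some class.
  The edges of this class are placed correctly by induction.  All other
  edges lie where $e_K$ was, that is, in $\alpha_{B'}(K)$.  This is
  correct for the edges of $K$.  For an edge $e$ of another class, some
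  $B$ owned by $K$ has $\alpha_B(e)\ne\alpha_B(B')$.  Then (b) gives
  $\alpha_{B'}(e)=\alpha_{B'}(B)=\alpha_{B'}(K)$.  This proves the
  claim.

  Merge the groups in this way at every vertex.  The blocks of $G_1$ and
  $G_2$ keep their embeddings and do not alternate, so we obtain a
  configuration.  All legs of each union bridge $\beta$ now lie in
  $\alpha_B(\beta)$.  As $G_1$ and $G_2$ are connected, every vertex
  outside $B$ lies in the same face of $B$ in both embeddings.  Any two
  faces of a component of $G$ are separated by a cycle, so the relative
  positions agree.
\end{proof}

\subsection{Reference Embeddings}

We use the following special case of the algorithm for union bridge
constraints in~\cite[Sections~4.3 and~5.3]{bkr}.

\begin{fact}\label{fact:cofacial}
  Given a biconnected graph and a family of vertex sets, one can find an
  embedding and, for each set, a face incident to all its vertices, or
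  decide that this is impossible.  The time is linear in the total input
  size.
\end{fact}

Apply this to each common block $B$ and the attachment sets of its union
bridges, and reject if it fails.  We obtain a \emph{reference embedding}
of $B$ and a face $f_\beta$ for each union bridge $\beta$.  Let
$C_\beta$ be the boundary cycle of $f_\beta$, oriented so that $f_\beta$
is on its left.  An embedding of $B$ is \emph{regular} if every P-node
has its reference order or the reverse.  It is then described by one
variable $x_\nu$ per P- or R-node $\nu$, where $x_\nu=1$ means that
$\skel(\nu)$ is mirrored.  A configuration or \sefe{} is regular if it
is so on all common blocks.

\begin{lemma}\label{lem:regular}
  If a \sefe{} exists, then a regular one exists.
\end{lemma}
\begin{proof}
  We argue as in~\cite[Section~3.2]{bkr}.  Let $\mu$ be a P-node of $B$
  with poles $u,v$.  Link two edges of $\skel(\mu)$ if some union bridge
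  attaches to inner vertices of both expansions.  Linked edges are
  neighbors both in the \sefe{} and in the reference embedding.  If the
  links connect all edges, the two orders agree up to reversal.

  Otherwise, the links form paths, which lie in different split
  components of $\{u,v\}$ in $G^\cup$.  For each split component $S$,
  another one therefore contains a common $uv$-path.  Regarding this
  path as a common edge yields a \sefe{} of $S+uv$.  The resulting
  drawings of the split components can be placed side by side in any
  order, each mirrored or not.  So we can give $\mu$ its reference
  order.  The order of any other P-node of $G$ is determined within a
  single $S+uv$ and is at most reversed.  We can thus treat the P-nodes
  one by one.
\end{proof}

Let $\mu$ be a P-node of $B$, with poles $u_\mu\in B^\circ$ and $v_\mu$.
Let $\eps_1,\dots,\eps_r$ be its edges in their reference order around
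$u_\mu$, with indices modulo $r$.  In a regular embedding, the face
between $\eps_j$ and $\eps_{j+1}$ is \emph{sector} $j$ of $\mu$.  A
bridge \emph{floats} at $\mu$ if its attachments are exactly $u_\mu$ and
$v_\mu$.  For all other bridges with at least two attachments, the
choice of a face is binary.

\begin{lemma}\label{lem:sides}
  Let $A$ be a set of at least two attachments of a union bridge $\beta$
  that is not the pair of poles of a P-node of $B$.  In every embedding
  of $B$, at most one face on each side of $C_\beta$ is incident to all
  of $A$.
\end{lemma}
\begin{proof}
  If $|A|\ge3$, two such faces on one side and the region on the other
  side would give a planar drawing of $K_{3,3}$.  If $|A|=2$ and two
  faces are incident to $A$, then $A$ has exactly two split components.
  Since $f_\beta$ is incident to $A$, the cycle $C_\beta$ runs through
  both of them and separates the two faces.
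\end{proof}

Let $\beta$ be a non-floating union bridge with attachment set $A$.  Let
$T_\beta$ be the set of nodes of $B$ in which no single expansion
contains $A$, and let $N_\beta$ be the set of P- and R-nodes in
$T_\beta$.  We introduce a variable $x_\beta$ for the side of $C_\beta$
that contains $\alpha_B(\beta)$, where 0 means left.

\begin{lemma}\label{lem:faces}
  A regular embedding of $B$ has a face on side $x_\beta$ of $C_\beta$
  that is incident to all of $A$ if and only if $x_\nu=x_\beta$ for all
  $\nu\in N_\beta$.  A system equivalent to these equations, for all $B$
  and $\beta$, can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
  Let $f$ be such a face and let $\nu\in N_\beta$.  Neither $C_\beta$
  nor the boundary of $f$ lies in a single expansion, so both project to
  facial cycles of $\skel(\nu)$.  The intersection of two distinct
  facial cycles is contained in a single skeleton edge with its ends,
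  whose expansion would then contain $A$.  So the two cycles coincide,
  and $f$ is left of $C_\beta$ if and only if $x_\nu=0$.

  For the converse, say that $A$ \emph{crosses} an edge of the SPQR-tree
  if it contains inner vertices of the expansions on both sides.  Both
  ends of a crossed edge are in $T_\beta$, and all edges between two
  nodes of $T_\beta$ are crossed.  So $T_\beta$ is a subtree whose edges
  are the crossed ones.  If it is non-empty, glue its skeletons
  together.  The resulting graph contains $A$, and in the reference
  embedding $f_\beta$ corresponds to one of its faces.  If the equations
  hold, this graph has its reference embedding for $x_\beta=0$ and the
  mirrored one for $x_\beta=1$, which gives the desired face.  If
  $T_\beta$ is empty, walk through the tree, always along a skeleton
  edge whose expansion contains $A$.  The walk reaches a real edge or
  turns back, so $A$ consists of the ends of a skeleton edge.  Then $A$
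  has two split components, and there is a face on each side of
  $C_\beta$.

  To compute the equations, we pass lists up the tree as
  in~\cite[Section~4.3]{bkr}.  Root the SPQR-tree, let $h(w)$ be the
  highest node containing the vertex $w$, and sort each set $A$ by the
  preorder of $h$.  If some $h(w)$ with $w\in A$ lies in the subtree of
  $\nu$, then $A$ crosses the edge above $\nu$ if and only if it has a
  vertex that occurs in no skeleton of this subtree.  It suffices to
  inspect the first three and the last three vertices of $A$, so this
  test takes constant time.

  If $T_\beta$ has no edge, it is empty or consists of the deepest
  $h(w)$, $w\in A$.  It is empty exactly if $A$ is the pair of ends of a
  skeleton edge, which one bucket sort decides for all bridges.
  Otherwise, $T_\beta$ is a union of upward paths starting at nodes
  $h(w)$.  For each such path, put a token $\beta$ on its lowest P- or
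  R-node $\nu$ and add $x_\beta=x_\nu$.

  Now process the P- and R-nodes $\nu$ bottom-up.  Let $\nu'$ be the
  next P- or R-node above $\nu$, if any; it has distance at most~2.
  Discard tokens from the list of $\nu$ until one is found whose set
  crosses all edges up to $\nu'$.  If there is one, add $x_\nu=x_{\nu'}$
  and append the remaining list, including this token, to that of
  $\nu'$.  Every added equation is implied by the original ones.  No
  token is discarded before the highest P- or R-node of its path, so the
  converse holds too.  There are $O(n)$ tokens, and each is discarded at
  most once.
\end{proof}

It remains to locate an $i$-bridge $b\subseteq\beta$ that floats at
$\mu$.  We introduce a variable $s_b$ whose values are the sectors of
$\mu$.  If $\beta$ floats, any sector can serve as $\alpha_B(\beta)$,
and we equate the variables $s_b$ of all floating bridges in $\beta$.
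Otherwise, $\beta$ attaches to an inner vertex of some $\exp(\eps_j)$.
Then $\alpha_B(\beta)$ is one of the two sectors next to $\eps_j$.  One
of them is $f_\beta$; let $f'$ be the other.  They lie on different
sides of $C_\beta$, and sector $f_\beta$ is on the left if and only if
$x_\mu=0$.  We therefore require $s_b=f_\beta$ if $x_\beta=x_\mu$, and
$s_b=f'$ otherwise.

These constraints and the equations of Lemma~\ref{lem:faces} are the
\emph{bridge constraints}.  They can be computed in $O(n)$ time.
Lemmas~\ref{lem:admissible}--\ref{lem:faces} yield the following.

\begin{lemma}\label{lem:conditions}
  A \sefe{} exists if and only if there are a configuration and an
  assignment satisfying the bridge constraints such that
  \begin{enumerate}
  \item[(C1)] each common block has the regular embedding given by the
    variables $x_\nu$,
  \item[(C2)] each floating $i$-bridge $b$ lies in sector $s_b$, and
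  \item[(C3)] each other $i$-bridge $b\subseteq\beta$ with at least two
    attachments lies on side $x_\beta$ of $C_\beta$.
  \end{enumerate}
\end{lemma}

\section{Edge Orderings in Near-Linear Time}\label{sec:sync}

This section deals with arbitrary instances of \syncp{} and is
independent of Section~\ref{sec:pre}.

\subsection{The Derivative}

Let $I$ be an instance.  We reject if its graph is not planar, or if the
reference rotation of a rigid vertex $v$ does not fit $F_v$.  A P-node
is \emph{free} if both its poles are matched.  All other P- and R-nodes
are \emph{bound}.

The embedding of a bound node $\nu$ is determined up to mirroring, by
triconnectivity or by a rigid pole.  We describe this choice by a new
variable $y_\nu$.  For every rigid vertex $v$ of $\skel(\nu)$, the
reference rotation of $v$ induces a rotation on $(v,\nu)$.  We reject
unless it occurs in one of the two embeddings of $\skel(\nu)$, and we
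add the resulting parity constraint between $y_\nu$ and the variable of
$v$.

For a pipe $\rho=\{u,v\}$, let $H_\rho$ be obtained from $F_u$ and $F_v$
by identifying corresponding leaves and suppressing them.  Its vertices
are the forks, and each element of $\rho$ becomes a \emph{cross edge}
between the two forests.  The graph of the \emph{derivative} $I'$ is the
disjoint union of all $H_\rho$.  The two forks of each free P-node form
a pipe.  A fork of a bound node $\nu$ is rigid, with the variable
$y_\nu$ and the rotation it has in $\skel(\nu)$ for $y_\nu=0$.  Dummy
forks are rigid.  All old variables and constraints are kept.

\begin{lemma}\label{lem:derivative}
  Every solution of $I$ induces a solution of $I'$, and every solution
  of $I'$ is induced in this way.  To obtain the order of a pipe $\rho$,
  one can take a suitable cyclic order of the cross edges of each
  component of $H_\rho$, start with any of them, and insert the others
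  as consecutive runs at arbitrary positions.
\end{lemma}
\begin{proof}
  In a solution of $I$, the forests $F_u$ and $F_v$ can be drawn in two
  disks with opposite leaf orders.  Gluing the disks embeds $H_\rho$.
  The new pipes and constraints are satisfied by Fact~\ref{fact:forest}.

  Conversely, take a solution of $I'$ and a component of $H_\rho$.
  Contracting the edges within each forest yields a plane bipartite
  graph.  Such a graph has a simple closed curve that separates its two
  classes and crosses each edge exactly once~\cite[Section~2]{bfr}.
  Undo the contractions.  The order of the cross edges along the curve
  fits the trees on one side, its reverse fits the trees on the other
  side, and both induce the given rotations.  Inserting other components
  as consecutive runs preserves these properties.  This defines opposite
  rotations for $u$ and $v$.  Give each rigid vertex the rotation
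  selected by its variable.  By Fact~\ref{fact:forest}, the result is
  planar.
\end{proof}

We write $I_0,I_1,I_2,\dots$ for an instance and its successive
derivatives.  A \emph{dipole} consists of two matched vertices joined by
parallel edges.  An instance is \emph{terminal} if all its components
are dipoles.  Following pipes and dipoles alternately then gives closed
\emph{chains}.  Each step reverses the rotation, and going around a
chain permutes the edges at the first vertex.  The chain can be embedded
if and only if this permutation preserves some cyclic order, that is, if
all its cycles have the same length~\cite{br16}.  So terminal instances
can be decided in linear time.

\subsection{Iterating the Derivative}

Let $\rho$ be a pipe of $I_t$ of degree $d$.  The free P-nodes of
$H_\rho$ become pipes of $I_{t+2}$, the \emph{children} of $\rho$.  Let
$d_1\ge d_2\ge\cdots$ be their degrees.

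\begin{lemma}\label{lem:children}
  We have $\sum_j(d_j-2)\le d-2$.  If $d_1>3d/4$, the poles of the
  corresponding P-node are joined by at least $2d_1-d$ cross edges.
\end{lemma}
\begin{proof}
  Contracting the trees leaves a loopless graph with $d$ edges, so
  $H_\rho$ has cycle rank at most $d-1$.  Hence the sum of $|E|-|V|$
  over its blocks that contain a cycle is at most $d-2$.  For a block,
  $|E|-|V|$ is the sum of the same quantity over its skeletons.  Every
  skeleton contributes at least~0, and the $j$th child contributes
  $d_j-2$.

  Let $x,y$ be the poles of the P-node with $d_1$ edges.  If they lie in
  the same forest, all expansions but at most one contain two cross
  edges.  Then $d\ge2(d_1-1)\ge4$ and $d_1\le d/2+1\le3d/4$.  So let
  them lie in different forests, joined by $p$ cross edges.  Each of the
  other $d_1-p$ expansions contains a fork $z\notin\{x,y\}$.  Either $z$
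  is a dummy with two cross edges, or it has degree at least~3.  In both
  cases, two paths in its tree lead from $z$ to distinct cross edges and
  avoid the pole of that forest.  So the split component containing $z$
  has two cross edges, and $d\ge p+2(d_1-p)$.
\end{proof}

\begin{lemma}\label{lem:time}
  Let $I_0$ have size $m$, and let all pipes of $I_2$ have degree at
  most $D\ge2$.  In $O(m\log D)$ time one can reject or compute a
  terminal instance $I_t$ with all its constraints.
\end{lemma}
\begin{proof}
  We compute $I_1$ and $I_2$ directly in $O(m)$ time.  Afterwards, we
  store only the forests of the matched vertices.  Each forest of a
  rigid vertex is processed when it arises and is then dropped.  Round
  $t$ replaces the two forests of each pipe $\rho$ of $I_t$ by the
  forests of the matched vertices of $H_\rho$.

  The leaves adjacent to a fork are kept in a doubly linked list that
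  knows its length, and each of them points to the head of the list.  A
  leaf of $F_v$ at a matched fork $z$ connects an element of the pipe at
  $v$ to an element of the pipe at $z$.  We store it with pointers to
  and from both elements.  This record is symmetric in $v$ and $z$.

  Call a forest \emph{trivial} if it has only one fork and this fork is
  matched.  If both forests of $\rho$ are trivial, then $H_\rho$ is a
  dipole.  Its child is a copy of $\rho$, and the two new forests are
  the old ones with the roles of $v$ and $z$ exchanged.  We let $\rho$
  stand for its child and do nothing.  All other pipes are
  \emph{active}.  They are found from the non-trivial forests created in
  the preceding round.  If $I_t$ has no active pipe, $I_{t+1}$ is
  terminal.

  Let $\rho$ be active, and put $d_1=2$ if it has no child.  By
  Lemma~\ref{lem:children}, $d_1<d$.  We process $\rho$ in $O(d-d_1)$
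  time.  In its two forests, choose forks $x$ and $y$ with the most
  leaves.  The \emph{bundle} consists of the $p$ cross edges between $x$
  and $y$.  There are $O(d-p)$ other forks, as each dummy has a leaf and
  all other forks have degree at least~3.  By scanning the forks and the
  leaves not at $x$ or $y$, we build $H_\rho$ in $O(1+d-p)$ time, with
  the bundle replaced by $\min(p,3)$ edges.  This replacement changes
  neither planarity nor the SPQR-trees, except for the number of real
  edges of one P-node.  Within the same time we thus obtain $d_1$ and
  all new forests, apart from the leaves in the bundle.

  If $d_1\le3d/4$, we \emph{rebuild}: we process all of $H_\rho$ in
  $O(d)=O(d-d_1)$ time.  Otherwise, the poles of the largest free P-node
  $\nu$ are joined by more than $d/2$ cross edges.  So they are $x$ and
  $y$, and $d-p\le2(d-d_1)$.  We then \emph{update in place}.  We delete
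  the elements and leaves outside the bundle and reuse the record of
  $\rho$ for the child $\nu$.  By symmetry, the remaining leaf lists of
  $x$ and $y$ serve unchanged as leaf lists of $(x,\nu)$ and $(y,\nu)$.
  Everything else is added in $O(d-d_1)$ time.

  Give a pipe of degree $d$ the potential $w(1+\log_2w)$, where $w=d-2$.
  Let $w_j=d_j-2$.  By Lemma~\ref{lem:children}, $\sum_jw_j\le w$, and
  hence $w_j\le w/2$ for $j\ge2$.  The children thus have total
  potential at most
  \[
    w_1(1+\log_2w)+(w-w_1)\log_2w=w(1+\log_2w)-(d-d_1).
  \]
  So the potential pays for every active pipe.  All pipes considered
  descend from those of $I_2$ and $I_3$.  These have total degree
  $O(m)$.  Each has degree at most $D$, since a fork has no more edges
  than its forest has leaves.  The initial potential is therefore
  $O(m\log D)$.  By Lemma~\ref{lem:children}, the terminal graph has
  size $O(m)$.
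\end{proof}

For a pipe $\rho$ added for an unconstrained vertex, $H_\rho$ is a
forest, so $\rho$ has no children.  We obtain the following theorem.

\begin{theorem}\label{thm:sync}
  \syncp{} can be decided in $O(m\log\Delta)$ time for instances of size
  $m$ whose pipes have degree at most $\Delta\ge2$.
\end{theorem}

By the linear-time reductions of~\cite{bfr}, atomic embeddability and
partially PQ-constrained planarity can thus be decided in $O(m\log m)$
time for inputs of size $m$.  For clustered planarity, the reduction
gives $O((n+c)\log n)$ time, where $c$ is the number of crossings
between edges and cluster boundaries.

\section{Adding Relative Positions}\label{sec:pos}

We return to \sefe{}.  Let $X_i$ be obtained from $G_i$ by representing
each edge of $G^\cup$ outside $G_i$ by two pendant edges, one at each of
its ends.  Let $I_0$ be the disjoint union of $X_1$ and $X_2$, with a
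pipe between the two copies of every vertex of degree at least~3.  After
mirroring $X_2$, the embeddings that solve $I_0$ are exactly the
configurations.  All P-nodes of $G_1$ and $G_2$ are free.

\begin{lemma}\label{lem:degree}
  All pipes of $I_2$ have degree at most $k$.
\end{lemma}
\begin{proof}
  Consider a matched fork $(v,\nu)$ in $I_1$ and a branch whose leaves
  include no common edge.  In the other graph these leaves are pendant
  edges, each with its own dummy fork.  So the branch is a cut edge of
  $I_1$.  Hence at most $k$ edges at $(v,\nu)$ lie on cycles.
\end{proof}

\subsection{Walls and Sectors}

To follow the common cycles through the derivatives, we give each end of
each edge a \emph{label}.  It is a linear function on the space of real
circulations of $G$.  Labels are used only in the proofs.  In $X_1$, the
label of a common edge $e$ at $v$ is the flow leaving $v$ along $e$.  In
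$X_2$ it is the negative of this.  All other edges have label~0.  In a
derivative, the label of a branch at a fork is the sum of the labels of
the leaves in that branch.

In every $I_t$, the labels at a vertex sum to~0, the two ends of an edge
have opposite labels, and so have the two edges of an element of a pipe.
This is clear for $I_0$.  If it holds for $I_t$, the edges leaving any
vertex set have total label~0.  Thus the leaves of each tree have total
label~0, and each edge of a P-node gets opposite labels at the two
poles.  This gives the claim for $I_{t+1}$.

A \emph{wall} is an edge with non-zero label at a matched vertex, or the
corresponding element of the pipe.  For a P-node $\mu$ of $G$ and
$J\subseteq\{1,\dots,r\}$, let $\lambda_J$ be the flow leaving $u_\mu$
through the expansions of the edges $\eps_j$, $j\in J$.  The only linear
relation among the $\lambda_{\{j\}}$ is that they sum to~0.  A matched
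vertex is a \emph{positive $\mu$-vertex} if its walls have the labels
$\lambda_{J_1},\dots,\lambda_{J_q}$ for a partition of $\{1,\dots,r\}$
into $q\ge3$ parts.  It is a \emph{negative $\mu$-vertex} if they have
the opposite labels.

The labels determine $\mu$.  Indeed, the functions $\lambda_J$ of
another P-node $\mu'$ vanish on all cycles through two edges of
$\skel(\mu)$ that do not lead to $\mu'$.  So the spans of the functions
of $\mu$ and of $\mu'$ meet in dimension at most~1, whereas the walls
span dimension $q-1\ge2$.  Since $q\ge3$, the labels also determine the
sign and the partition.  A \emph{$\mu$-pipe} is a pipe between
$\mu$-vertices.  Its ends have opposite signs and the same partition.

\begin{lemma}\label{lem:walls}
  Let $t\ge1$ and let $z$ be a matched vertex of $I_t$.
  \begin{enumerate}
  \item[(i)] No non-empty proper subset of the walls at $z$ has total
    label~0.  Hence all walls are leaves of one tree of $F_z$, and the
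    edges of $F_z$ with non-zero label form the subtree they span.
  \item[(ii)] If $z$ has at least three walls, it is a $\mu$-vertex for
    some $\mu$.  Every matched fork of $F_z$ with at least three walls
    is then a $\mu$-vertex with the same sign and a coarser or equal
    partition.
  \item[(iii)] For each $\mu$, the instance $I_t$ has at most two
    $\mu$-pipes, and the ends of a $\mu$-pipe lie in different
    components.  Every $\mu$-pipe of $I_{t+1}$ comes from a P-node whose
    poles belong to two different $\mu$-pipes of $I_t$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  For $t=1$, the vertex $z$ is a fork of a P-node $\nu$ of $G_i$ with
  poles $v,w$.  Let $P$ be the set of edges of $\skel(\nu)$ whose
  expansion contains a common $vw$-path.  The net flows of a circulation
  through the expansions are~0 outside $P$, and on $P$ they can take any
  values with sum~0.  This proves (i).  If $|P|\ge3$, then $v$ and $w$
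  are the poles of a P-node $\mu$ of $G$, and each expansion of $\mu$
  lies in one expansion of $\nu$.  So $z$ is a $\mu$-vertex.

  For any $t$, the non-zero labels at a fork of $F_z$ are the sums over
  the parts of a partition of the walls at $z$.  So (i) and (ii) follow
  by induction.

  In $I_1$, each of $G_1$ and $G_2$ contributes at most one $\mu$-pipe.
  Its ends lie in the two graphs $H_\rho$ belonging to $u_\mu$ and
  $v_\mu$.  Now assume that the first sentence of (iii) holds for $I_t$.
  Then each component has at most two $\mu$-vertices, and they belong to
  different pipes.  By (ii), a $\mu$-pipe of $I_{t+1}$ comes from a
  P-node with two such vertices as poles.  There are at most two such
  P-nodes, and the two forks of each lie in different graphs $H_\rho$.
\end{proof}

We equip each pipe $\rho$ of $I_t$ ($t\ge1$) that has walls with a
\emph{frame}.  A \emph{gap} is the space between two consecutive walls.

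If $\rho$ has exactly two walls $a,a'$, every other element $e$ gets a
Boolean \emph{side variable}.  It must equal the orientation of
$(a,e,a')$ at a fixed end of $\rho$, and thus names the gap containing
$e$.

If $\rho$ is a $\mu$-pipe, we require the parts $J_1,\dots,J_q$ to be
cyclic intervals.  At the positive end, the walls must appear in
increasing order of their intervals if $x_\mu=0$, and in decreasing
order otherwise.  The gap between the interval ending with $j$ and the
one starting with $j+1$ is named by sector $j$.  Let $\Sigma(\rho)$ be
the set of these $q$ sectors.  Every other element gets a \emph{sector
variable} $s$, which must name its gap, and we record the constraint
$s\in\Sigma(\rho)$.

A \emph{framed solution} of $I_t$ is a solution that obeys the frames of
$I_t$ and satisfies all constraints generated so far.  Besides parity
constraints and constraints $s\in\Sigma(\rho)$, these will be equalities
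between sector variables of the same $\mu$, and \emph{switches}
\[
  s=f\ \text{ if } y=x_\mu,\qquad s=f'\ \text{ otherwise},
\]
where $y$ is Boolean and $f,f'$ are possibly equal sectors of $\mu$.  We
count the variables $s_b$ as sector variables, so the bridge constraints
have these forms.

\subsection{Constraints from a Tree}

Let $T$ be a tree in the forest of a matched vertex of $I_t$.  The
following two rules express conditions on the order of its leaves by
constraints and frames of $I_{t+1}$.

\paragraph{The Triple Rule.}

The orientation of three leaves equals that of the three branches
containing them at their median fork $z$.  In each of the following
cases, it therefore equals a variable or its negation.
\begin{itemize}
\item If $z$ is rigid, we use the variable of $z$.
\item If $z$ has exactly two walls and both are among the three
  branches, we use the side variable of the third.
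\item If $z$ is a $\mu$-vertex and all three branches are walls, we use
  $x_\mu$.
\end{itemize}

\paragraph{The Sector Rule.}

Suppose that at least three leaves are marked with intervals
partitioning $\{1,\dots,r\}$, and that they must appear in the order
prescribed by $x_\mu$.  Let $S$ be the subtree they span.  For each edge
of $S$, the marks on either side must unite to an interval; otherwise we
reject.  The prescribed order then fits $S$.  It is attained if and only
if, at every fork of degree at least~3 in $S$, the edges of $S$ appear
in the order of their intervals.  For a rigid fork, this is either
impossible, and we reject, or it is a parity constraint with $x_\mu$.
For a matched fork, it is part of the frame.

Let $e$ be a further leaf with a sector variable $s$ that must name its
gap among the marked leaves.  Let the path from $e$ reach $S$ at the
fork $z$ through the edge $g$.  The gap of $e$ is the gap of $g$ among
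the edges of $S$ at $z$.  If $z$ has degree~2 in $S$, there are two
possible sectors.  Changing either $x_\mu$ or the orientation of the
three edges exchanges them.  So we obtain a switch, in which $y$ is the
variable of $z$ if $z$ is rigid and the side variable of $g$ otherwise.
If $z$ has larger degree in $S$, then $s$ is a constant if $z$ is rigid,
and it equals the sector variable of $g$ otherwise.

The rule is \emph{applicable} if, at every matched fork it uses, the
walls are exactly the edges of $S$, with the same intervals and
prescribed order if there are at least three.

\subsection{The First Derivative}

We now translate the conditions of Lemma~\ref{lem:conditions}.  In each
case, the selected leaves lie in the block of $G_i$ containing $B$, and
hence in one tree.

\paragraph{R-Nodes of the Common Graph.}

For an R-node $\nu$ of $B$, take a vertex of $\skel(\nu)$ and three
edges of $B$ at this vertex that lie in different expansions.  Their
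orientation determines $x_\nu$, and we apply the triple rule in $X_1$.
Any two of the edges lie on a common cycle.  So if the median is
matched, all three branches are walls.

\paragraph{P-Nodes and Floating Bridges.}

For a P-node $\mu$ of $B$ and each $j$, mark one edge of $\exp(\eps_j)$
at $u_\mu$ with $\{j\}$.  For each $i$-bridge $b$ floating at $\mu$,
select one leg at $u_\mu$ and give it the variable $s_b$.  Apply the
sector rule in $X_1$ and, with mirrored order, in $X_2$.  Together with
the R-nodes, this expresses (C1) and (C2).

Let $(u_\mu,\nu)$ be a matched fork used by the rule.  Three of its
branches contain the first edges of three internally disjoint
$u_\mu v_\mu$-paths of $G_i$.  Any two of these paths form a cycle
through the second pole of $\nu$, so this pole is $v_\mu$.  Hence each
$\exp(\eps_j)$ lies in one branch, and the rule is applicable.  Note
also that the rule covers every $\mu$-pipe of $I_1$.  So the order
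required by its frame follows from (C1).

\paragraph{Other Bridges.}

For a bridge $b\subseteq\beta$ as in (C3), take a leg $e$ at a vertex
$v\in B^\circ$.  The side of $b$ is given by the orientation of $e$ and
the two edges of $C_\beta$ at $v$, and we apply the triple rule in
$X_i$.

Suppose that the median $(v,\nu)$ is matched, and let $w$ be the other
pole of $\nu$.  The two branches containing the edges of $C_\beta$ are
walls.  So one of the three cases applies, unless there are at least
three walls and the branch of $e$ is not one of them.  Then $v$ and $w$
are the poles of a P-node of $B$.  The expansion containing $e$ has no
common $vw$-path and, as $B$ is biconnected, no inner vertex in $B$.
Thus $b$ floats, which (C3) excludes.

\begin{lemma}\label{lem:first}
  With these constraints and the bridge constraints, $I_1$ has a framed
  solution if and only if a \sefe{} exists.  The frames and constraints
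  can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
  The rules are exact, so the equivalence follows from
  Lemmas~\ref{lem:conditions} and~\ref{lem:derivative}.  An edge of a
  forest of $I_0$ has non-zero label if and only if it separates two
  leaves of the same common block.  We find these edges in one bottom-up
  pass, after computing the lowest common ancestor of the leaves of each
  block.  The rules select $O(n)$ leaves in total.  Only the branching
  forks of the subtree spanned by a selection matter.  After sorting all
  selections by preorder, these are obtained from the lowest common
  ancestors of consecutive leaves.
\end{proof}

\subsection{Later Derivatives}

Let $t\ge1$.  For each end $v$ of each pipe of $I_t$ with walls, we
generate the following constraints.
\begin{enumerate}
\item[(D1)] In each tree of $F_v$ without walls, equate the variables of
  all leaves.
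\item[(D2)] In the tree containing the walls, express the frame.  For
  two walls, apply the triple rule to them and each further leaf.  For
  more walls, apply the sector rule with the walls as marked leaves.
\end{enumerate}
By Lemma~\ref{lem:walls}, the rules always apply.

\begin{lemma}\label{lem:later}
  The instance $I_t$ has a framed solution if and only if $I_{t+1}$ has
  one.  If $I_t$ is terminal, this holds if and only if all its chains
  can be embedded and all constraints, including (D1) and (D2) for
  $I_t$, are satisfiable.
\end{lemma}
\begin{proof}
  In an order that fits $F_v$, a tree without walls does not alternate
  with the tree containing the walls.  So its leaves lie in one gap, and
  (D1) is necessary.  The rules in (D2) are exact.  Hence a framed
  solution of $I_t$ induces one of $I_{t+1}$.

  Conversely, take a framed solution of $I_{t+1}$ and a pipe $\rho$ of
  $I_t$ with walls.  The two trees containing the walls lie in one
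  component $K$ of $H_\rho$.  Start with the order that
  Lemma~\ref{lem:derivative} provides for $K$.  By (D2), the walls are
  ordered correctly, and all other leaves of these two trees lie in the
  gaps named by their variables.  The leaves of any other tree in $K$
  share their gap and, by (D1), their value.  As $K$ is connected, all
  its cross edges are placed correctly.  In any other component, all
  variables have the same value by (D1).  This value names a gap of
  $\rho$; for sector variables, this is the constraint
  $s\in\Sigma(\rho)$.  Insert the component there.

  Let $I_t$ be terminal.  Necessity is clear, and only chains with walls
  need an argument.  The permutation of such a chain preserves labels,
  and the walls at a vertex have distinct labels by
  Lemma~\ref{lem:walls}.  So it has a fixed point.  All its cycles have
  the same length, so it is the identity.  Order one pipe as its frame
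  demands and copy this order around the chain.  By (D2), it obeys all
  other frames of the chain.
\end{proof}

\subsection{Computing and Solving the Constraints}

\begin{lemma}\label{lem:compute}
  In $O(n\log k)$ time one can reject or compute a terminal instance and
  a system equivalent to all its constraints.  Afterwards,
  $f\in\Sigma(\rho)$ can be tested in constant time.
\end{lemma}
\begin{proof}
  We run the algorithm of Lemma~\ref{lem:time}, with $D=k$ by
  Lemma~\ref{lem:degree}.  We store which elements are walls, their
  number, and their intervals.  We generate (D1) and (D2) for a forest
  when it is created.  This takes time linear in its size, which we can
  afford in the first rounds and when we rebuild.

  The \emph{type} of a pipe is its number of walls, capped at~3.  No
  child has a larger type than its parent.  We now also rebuild whenever
  the largest child has a smaller type.  To pay for this, add $d-2$
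  times the type to the potential of a pipe.  This term never increases
  in total, and in the new case it drops by at least $d_1-2$.  The whole
  potential then drops by at least $d-2$.

  Consider an update in place.  If $\rho$ has no walls, there is nothing
  to do.  Otherwise, $\rho$, its largest child $\nu$, and the pipes at
  $x$ and $y$ all have the same type.  A wall in the bundle keeps its
  label and thus its interval.  For any other element of the bundle,
  (D2) for the old forests has already tied its variable to the
  corresponding variables at $x$ and $y$.  For $F_x$ and $F_y$, (D2)
  would tie these to the variable of the child.  For type~3, all these
  ties are equalities.  For type~2, the edges of $H_\rho$ with non-zero
  label form a cycle, and all four variables tell on which side of this
  cycle the cross edge lies.  We orient the side variables of the child
  in the same way as those of $\rho$.  In both cases the child can
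  inherit the variable, and no new constraint is needed.  The same
  applies to pipes that are not active.

  For the remaining constraints, root the trees at $(x,\nu)$ and
  $(y,\nu)$ and compute walls and intervals bottom-up.  This does not
  inspect the bundle and takes $O(d-d_1)$ time.

  An inherited sector variable belongs to a sequence of pipes with
  shrinking sets $\Sigma$.  So we record $s\in\Sigma(\rho)$ only for the
  last of them, when its element is deleted or the algorithm stops.  By
  Lemma~\ref{lem:walls}, at most one child of a $\mu$-pipe is a
  $\mu$-pipe.  The $\mu$-pipes thus form at most four sequences,
  starting in $I_1$ and $I_2$.  For each sequence, an array of length
  $r$ stores the round in which each sector leaves $\Sigma$.  In an
  update in place, a sector leaves only if its two walls are merged, and
  then both lie outside the bundle.  So the arrays can be maintained
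  within the time bound.  A $\mu$-pipe is specified by its sequence and
  its round, and one lookup answers a query.
\end{proof}

\begin{lemma}\label{lem:solve}
  The resulting system can be tested for satisfiability in $O(n\log k)$
  time.
\end{lemma}
\begin{proof}
  Identify sector variables that are connected by equalities.  We
  eliminate each remaining sector variable $s$ in time linear in the
  number of its constraints.

  If $s$ occurs in a switch, it has at most two candidate values.
  Discard those that are missing from one of its sets $\Sigma(\rho)$ or
  from one of its switches.  If none remains, reject.  If one remains,
  each switch of $s$ is vacuous or becomes a parity constraint between
  $y$ and $x_\mu$.  If two remain, all switches of $s$ choose between
  these two values and use the same $x_\mu$.  Two of them then agree if
  and only if their variables $y$ satisfy a parity constraint, and it
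  suffices to compare each switch with the first.

  If $s$ occurs in no switch, we only have to test whether its sets
  $\Sigma(\rho)$ intersect.  By Lemma~\ref{lem:walls}(ii) and (iii),
  $\Sigma(\rho')\subseteq\Sigma(\rho)$ whenever the $\mu$-pipe $\rho'$
  belongs to a later round than the $\mu$-pipe $\rho$.  The last round
  with a $\mu$-pipe has at most two of them.  Pick one sector from the
  set of each, the same one if possible.  This takes $O(r)$ time, once
  for each $\mu$.  Every non-empty intersection of sets $\Sigma(\rho)$
  contains one of the picked sectors, so we again test at most two
  candidates.

  Only parity constraints remain, and there are $O(n\log k)$ of them.
\end{proof}

\subsection{Putting Things Together}

Given $G_1$ and $G_2$, we perform the preprocessing of
Section~\ref{sec:pre} and build $I_1$ with its frames in linear time.
By Lemmas~\ref{lem:first} and~\ref{lem:later}, a \sefe{} exists if and
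only if no step rejects, all chains of the terminal instance can be
embedded, and the constraints are satisfiable.  Lemmas~\ref{lem:compute}
and~\ref{lem:solve} bound the time for checking this.  This proves our
main theorem.

\begin{theorem}\label{thm:main}
  \sefe{} can be decided in $O(n\log k)$ time for two graphs with $n$
  vertices and common P-node degree $k\ge2$.  In particular, it can be
  decided in $O(n\log n)$ time for any two graphs, and in $O(n)$ time if
  the common P-node degree or the maximum degree of the common graph is
  bounded.
\end{theorem}

\section{Conclusion}

We have reduced the time for deciding \sefe{} for two graphs from
$O(n^3)$ to $O(n\log n)$, and the time for deciding \syncp{} from
$O(m\Delta)$ to $O(m\log\Delta)$.  All equivalences above are
constructive, so retracing the derivatives yields a simultaneous
embedding in polynomial time.  The near-linear bounds are claimed only
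for the decision problems.

We were not able to obtain linear time for unbounded $k$.  The logarithm
arises only in Lemma~\ref{lem:time}, where the elements of a pipe may be
split repeatedly into parts of comparable size.  The same factor appears
in the recognition of weak embeddings~\cite{aft}, which may be the
simplest setting in which to try to remove it.

\end{document}
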